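\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}
\title[The Quasimultiplier Theorem]
{An Elementary Proof of the Quasimultiplier Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Kaneda and Paulsen that the operator
algebra products on an operator space correspond bijectively to its contractive
quasimultipliers. One application of the triangle inequality to $2\times2$
matrices takes the place of the $C^*$-envelope, multiplicative domains and
Youngson's theorem.
\end{abstract}
\maketitle

\section{Introduction}
An algebraic observation isolates the problem. Suppose that a vector space $X$
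sits inside two $*$-algebras, $\cl A$ and $\cl B$. An element $b\in\cl B$ with
$Xb^*X\subseteq X$ gives $X$ the product $(x,y)\mapsto xb^*y$, and one would
like to obtain the same product from an element of $\cl A$. For this it is
enough to have a linear map $\rho:\cl B\to\cl A$ that fixes $X$ and satisfies
\begin{equation}\label{eq: intro}
\rho(xb^*y)=x\rho(b)^*y\qquad(x,y\in X),
\end{equation}
with the left product computed in $\cl B$ and the right one in $\cl A$.

Kaneda and Paulsen \cite{KP} showed that, for an operator space $X$, the
injective envelope $I(X)$ captures the products coming from every completely
isometric embedding of $X$. Their main theorem says that the products under
which $X$ is completely isometrically isomorphic to an algebra of operators are
exactly the maps $(x,y)\mapsto xzy$, where $z\in I(X)^*$, $XzX\subseteq X$ and
$\|z\|\le1$. Moreover, the product determines $z$.

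The difficult part is the existence of $z$, that is, an identity of the type
\eqref{eq: intro}. In \cite{KP} it is reached by passing to an operator system,
taking the $*$-homomorphism onto the $C^*$-envelope supplied by Hamana's theorem
\cite{H}, extending it to a completely positive map, and applying the theory of
multiplicative domains. The shortest earlier proof that we know is given by
Blecher and Neal in \cite[Theorem~5.2]{BN}, and comes from a preliminary version
of \cite{BLM}. There $z^*$ is the image of $1$ under a completely contractive
projection onto $I(X)$, and \eqref{eq: intro} is quoted from Youngson's theorem
\cite{Y}, \cite[Theorem~4.4.9]{BLM} and its proof. The standard proof of that
theorem again goes through completely positive maps and the Kadison--Schwarz
inequality.

In this paper we choose $z$ as in \cite{BN}, but we prove \eqref{eq: intro}
outright from the $C^*$-identity and the triangle inequality. If $d$ is the
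difference of its two sides, we place $d$ itself in the matrix
$\left(\begin{smallmatrix}d&x\\y&0\end{smallmatrix}\right)$ and produce two
perturbations of this matrix. Neither increases the norm to first order, but
their average does, unless $d=0$. This argument occupies Section~2 and relies
on no cited result.

In Section~3 we deduce the theorem in full, including the universal property,
the uniqueness, the equality of norms and the scaled version (Theorems~2.3
and~2.6 and Corollaries~2.5 and~2.7 of \cite{KP}). As in the earlier proofs, we
take as known the injectivity of $B(\cl H)$ and the existence of the injective
envelope as a corner of a $C^*$-algebra, without which the product $xzy$ is not
defined. Everything else is proved here.

\section{A Ternary Identity}
In this section we prove \eqref{eq: intro}. A subspace $T$ of a $C^*$-algebra is
{\em ternary} if $xu^*y\in T$ whenever $x,u,y\in T$. Linear maps are applied to
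matrices entry by entry, without change of notation, and a map is
{\em $2$-contractive} if it is contractive on $2\times2$ matrices.

The first estimate expresses the familiar fact that the vector field
$w\mapsto c-wc^*w$ is tangent to the unit sphere.

\begin{prop}\label{pr: tangent}
Let $w$ and $c$ be elements of a unital $C^*$-algebra, with $\|w\|\le1$. Then
for every real $t$,
$$\|w+t(c-wc^*w)\|\le1+3t^2\|c\|^2.$$
\end{prop}
\begin{proof}
Put $h:=c-wc^*w$, $k:=c^*w$ and $p:=1-w^*w\ge0$. Then $w^*h+h^*w=pk+k^*p$, and
therefore
$$(w+th)^*(w+th)+(1-tk)^*p(1-tk)=1+t^2(h^*h+k^*pk).$$
Both terms on the left are positive, while $\|h\|\le2\|c\|$ and
$\|k\|\le\|c\|$. Hence $\|w+th\|^2\le1+5t^2\|c\|^2$.
\end{proof}

\begin{thm}\label{th: identity}
Let $\cl A$ and $\cl B$ be unital $C^*$-algebras and let $T\subseteq\cl A$ be a
ternary subspace. If $\lambda:T\to\cl B$ and $\rho:\cl B\to T$ are
$2$-contractive linear maps with $\rho\circ\lambda=\mathrm{id}_T$, then
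$$\rho\bigl(\lambda(x)b^*\lambda(y)\bigr)=x\rho(b)^*y
\qquad(x,y\in T,\ b\in\cl B).$$
\end{thm}
\begin{proof}
We may assume that $\|x\|,\|y\|\le1/2$. Suppose that the element
$$d:=x\rho(b)^*y-\rho\bigl(\lambda(x)b^*\lambda(y)\bigr)$$
of $T$ is not zero, and set
$$w:=\begin{pmatrix}d&x\\y&0\end{pmatrix},\qquad v:=\lambda(w),\qquad
c:=\begin{pmatrix}0&0\\0&b\end{pmatrix}.$$
Multiplying $b$ by a positive number multiplies $d$ by that number, so by the
intermediate value theorem we may arrange that $\|w\|=1$. Then $\|v\|\le1$,
$\rho(v)=w$, and
$$vc^*v=\begin{pmatrix}\lambda(x)b^*\lambda(y)&0\\0&0\end{pmatrix},\qquad
w\rho(c)^*w=\begin{pmatrix}x\rho(b)^*y&0\\0&0\end{pmatrix}.$$
Consequently, for every $t>0$,
\begin{multline*}
\rho\bigl(v+t(c-vc^*v)\bigr)+\bigl(w-t(\rho(c)-w\rho(c)^*w)\bigr)\\
=2w+t\begin{pmatrix}d&0\\0&0\end{pmatrix}
=(2+t)w-t\begin{pmatrix}0&x\\y&0\end{pmatrix}.
\end{multline*}
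By Proposition~\ref{pr: tangent}, applied in $M_2(\cl B)$ and in $M_2(\cl A)$,
each of the two summands on the first line has norm at most $1+3t^2\|b\|^2$. The
last expression has norm at least $(2+t)-t/2$. Thus $t/2\le6t^2\|b\|^2$, which
is false for small $t$.
\end{proof}

\begin{remark}
For completely contractive maps the identity is known. It combines Youngson's
formula for the projection $\lambda\circ\rho$ with the identification of the
projected ternary product with that of $T$. These are the two facts quoted in
\cite{BN} to produce $z$. Its symmetrized form belongs to the theory of
contractive projections of Friedman and Russo \cite{FR}, Kaup \cite{Kau} and
Stach\'o \cite{St}. The idea of projecting the vector field $c-wc^*w$ comes from
the last two authors, and Neal and Russo \cite{NR1, NR2} used matrices to recover
unsymmetrized products from holomorphic structure. What we believe to be new is
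the use of the error $d$ as an entry of $w$. Because of it, one needs the vector
fields at a single point only, and there is no need to integrate them or to
invoke Cartan's uniqueness theorem.
\end{remark}

\begin{ex}
Contractivity alone does not suffice in Theorem~\ref{th: identity}. Let
$T=\cl A=\cl B=M_2$, let $\lambda$ and $\rho$ both be the transpose, and let
$b=1$. The two sides of the identity are then $yx$ and $xy$.
\end{ex}

\section{Quasimultipliers}
In this section we recall the definitions of \cite{KP} and prove the theorem.
Let $X$ be an operator space. Its injective envelope $I(X)$, due to Hamana and
Ruan, contains $X$ completely isometrically and is realized as a corner
$e_1\cl Ae_2$, where $e_1$ and $e_2$ are projections in a unital $C^*$-algebra
$\cl A$, denoted $I(S_X)$ in \cite{KP}. We regard $\cl A$ as a unital
$C^*$-subalgebra of some $B(\cl K)$, and $I(X)^*$ denotes the set of adjoints of
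elements of $I(X)$. The way in which $\cl A$ is constructed plays no part below.
We use only the following standard facts, for which see
\cite[Theorem~8.2 and Chapters~15, 16]{Pa} or
\cite[Section~4.2 and 4.4.2]{BLM}.
\begin{enumerate}
\item[(a)] Being a corner, $I(X)$ is a ternary subspace of $\cl A$.
\item[(b)] $I(X)$ and every $B(\cl H)$ are {\em injective}: a complete
contraction into one of them, defined on a subspace of an operator space, has a
completely contractive extension to the whole space.
\item[(c)] $I(X)$ is {\em rigid}: the identity is the only complete contraction
of $I(X)$ into itself that fixes each element of $X$.
\end{enumerate}

\begin{defn}
Put $QM(X):=\{z\in I(X)^*:XzX\subseteq X\}$, and for $z\in QM(X)$ write
$m_z(x,y):=xzy$. For a complete isometry $\phi:X\to B(\cl H)$, put
$$QM_\phi(X):=\{b\in B(\cl H):\phi(X)b\phi(X)\subseteq\phi(X)\}.$$
A pair $(\phi,b)$ with $b\in QM_\phi(X)$ {\em induces} the bilinear map
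$(x,y)\mapsto\phi^{-1}(\phi(x)b\phi(y))$. The set of all maps obtained in this
way is $QMB(X)$, and $\|m\|_{qm}$ is the infimum of $\|b\|$ over the pairs
$(\phi,b)$ that induce $m$.
\end{defn}

\begin{thm}[{\cite[Theorem~2.3]{KP}}]\label{th: universal}
Let $\phi:X\to B(\cl H)$ be a complete isometry. For each $b\in QM_\phi(X)$
there is exactly one $\gamma(b)\in QM(X)$ such that
$$\phi(x)b\phi(y)=\phi(x\gamma(b)y)\qquad(x,y\in X).$$
The map $\gamma:QM_\phi(X)\to QM(X)$ is linear and completely contractive.
\end{thm}
\begin{proof}
By (b), the maps $\phi$ and $\phi^{-1}$ extend to complete contractions
$\lambda:I(X)\to B(\cl H)$ and $\rho:B(\cl H)\to I(X)$. By (c),
$\rho\circ\lambda$ is the identity. The map $\gamma(b):=\rho(b^*)^*$ is linear
and completely contractive, with values in $I(X)^*$. For $b\in QM_\phi(X)$ and
$x,y\in X$, Theorem~\ref{th: identity} gives
$$x\gamma(b)y=\rho(\phi(x)b\phi(y))=\phi^{-1}(\phi(x)b\phi(y))\in X.$$
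This proves existence.

Uniqueness is the usual rigidity argument (compare \cite[Corollary~1.3]{BP}).
It is enough to show that a contraction $z\in I(X)^*$ with $XzX=0$ is zero. Let
$x\in X$ with $\|x\|\le1$ and put $a:=xz$. The complete contraction
$u\mapsto(1-a^*a)u$ maps $I(X)$ into itself by (a) and fixes $X$, so it is the
identity. Taking $u=z^*$ gives $a^*az^*=0$, whence $az^*=0$. Thus $Xzz^*=0$.
Now $u\mapsto u(1-zz^*)$ is also a complete contraction of $I(X)$ into itself
that fixes $X$. It therefore fixes $z^*$, so $z^*zz^*=0$ and $z=0$.
\end{proof}

\begin{cor}[{\cite[Corollary~2.5]{KP}}]\label{co: norm}
The map $z\mapsto m_z$ is a linear bijection of $QM(X)$ onto $QMB(X)$, and
$\|m_z\|_{qm}=\|z\|$.
\end{cor}
\begin{proof}
If $\iota:X\to B(\cl K)$ is the inclusion, then $(\iota,z)$ induces $m_z$. So
$m_z\in QMB(X)$ and $\|m_z\|_{qm}\le\|z\|$. On the other hand, if $(\phi,b)$
induces $m$, then by Theorem~\ref{th: universal} there is exactly one
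$z\in QM(X)$ with $m=m_z$, and $\|z\|\le\|b\|$.
\end{proof}

Let $OAP(X)$, the set of {\em operator algebra products}, consist of the
associative bilinear maps $m:X\times X\to X$ for which some complete isometry
$\phi:X\to B(\cl H)$ is a homomorphism of the algebra $(X,m)$. The set $SOAP(X)$
of {\em scaled} operator algebra products is defined in the same way, except
that one asks for $r\phi$ to be a homomorphism for some $r>0$. The remaining
step is that of \cite{KP}, and uses a representation due to Blecher, Ruan and
Sinclair \cite[p.~194, Remark~2]{BRS}.

\begin{thm}[{\cite[Theorem~2.6]{KP}}]\label{th: oap}
For every operator space $X$,
$$SOAP(X)=QMB(X),\qquad OAP(X)=\{m\in QMB(X):\|m\|_{qm}\le1\}.$$
\end{thm}
\begin{proof}
Let $r>0$. If $\phi$ is a complete isometry and $r\phi$ is a homomorphism of
$(X,m)$, then $\phi(m(x,y))=\phi(x)(rI_{\cl H})\phi(y)$. Hence $m\in QMB(X)$ and
$\|m\|_{qm}\le r$.

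Conversely, let $m\in QMB(X)$ with $\|m\|_{qm}\le r$. By
Corollary~\ref{co: norm}, $m=m_z$ with $\|z\|\le r$. In particular, $m$ is
associative. Put $q:=z/r$ and define $\phi:X\to B(\cl K\oplus\cl K)$ by
$$\phi(x):=\begin{pmatrix}xq&x(1-qq^*)^{1/2}\\0&0\end{pmatrix}.$$
Since $\phi(x)\phi(y)^*=xy^*\oplus0$, the $C^*$-identity shows that $\phi$ is a
complete isometry. Since $\phi(x)\phi(y)=\phi(xqy)$, the map $r\phi$ is a
homomorphism of $(X,m)$.

Letting $r$ vary gives the first equality, and $r=1$ gives the second.
\end{proof}

Together, Corollary~\ref{co: norm} and Theorem~\ref{th: oap} yield the form of
the theorem stated in the introduction.

\begin{cor}
The map $z\mapsto m_z$ is an affine bijection from the closed unit ball of
$QM(X)$ onto $OAP(X)$, and a linear bijection from $QM(X)$ onto $SOAP(X)$. In
particular, $OAP(X)$ is convex and $SOAP(X)$ is closed under linear
combinations.
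\end{cor}

\end{document}
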